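\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Hypothesis}{Hypothesis}[section]
\newtheorem{Remark}{Remark}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}

\title{The sharp Gevrey threshold for null controllability of a degenerate population model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study a population structured by age and position, whose dispersion coefficient may vanish at the boundary or inside the habitat, and we ask whether a control localized in space can extinguish all ages. Earlier results require that the fertility vanish for young ages or that it be independent of position. We prove null controllability, in the optimal time, whenever the vital rates are of Gevrey class $2$ in the age variable at age zero and merely bounded in time and space. The exponent is sharp: for every $\sigma>2$ we construct a nonnegative fertility, of Gevrey class $\sigma$ in age and flat at age zero, for which the system is neither null nor approximately controllable in any time.
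\end{abstract}

\section{Introduction}

This paper concerns the controlled Lotka--McKendrick system
\begin{equation}\label{sys}
\begin{cases}
y_t+y_a-k(x)y_{xx}+\mu(t,a,x)y=f\,\one_{(0,a_*)}(a)\one_\omega(x)&\text{in }Q,\\
y(t,a,0)=y(t,a,1)=0,\\
y(0,a,x)=y_0(a,x),\\
y(t,0,x)=\int_0^A\beta(t,a,x)y(t,a,x)\,da,
\end{cases}
\end{equation}
where $Q=(0,T)\times(0,A)\times(0,1)$. The unknown $y$ is the density of a population with respect to age $a$ and position $x$, and $\beta$ and $\mu$ are its fertility and mortality. The control $f$ acts in an open set $\omega\subset(0,1)$ on the individuals younger than $a_*\in(0,A]$. The dispersion coefficient $k$ may vanish at finitely many points of $[0,1]$.

For nondegenerate diffusion, exact controllability results go back to Ainseba and Ani\c{t}a \cite{AA1,AA2}. Degenerate operators in divergence form are considered in \cite{AEM,BE,EM,F2,F3}. The nondivergence form was treated by Fragnelli \cite{F1}, building on the Carleman estimates of \cite{CFR,FM}. Her main theorem assumes that $a_*=A$ and that $\beta=\beta(a,x)$ vanishes for $a\le\bar a$, where $0<\bar a\le T<A$. It gives, for each $\delta\in(T,A)$, a control such that
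\begin{equation}\label{partial}
y(T,a,x)=0\qquad\text{for a.e. }(a,x)\in(\delta,A)\times(0,1).
\end{equation}
Thus the individuals born during the control period are not reached.

Full extinction, that is $\delta=0$, has since been obtained in two situations. Hegoburu and Tucsnak \cite{HT} prove it in any time for the Laplacian, with a control acting at all ages, when the rates do not depend on $x$. Maity, Tucsnak and Zuazua \cite{MTZ1,MTZ2} allow controls supported in an age interval $(a_1,a_2)$, in time $T>a_1+A-a_2$, provided that $\beta$ vanishes up to some age larger than $a_1$. Simpor\'e, El gantouh and Biccari \cite{SEB} extend this method to degenerate operators in nondivergence form, again with a fertility vanishing near $a=0$. For models without diffusion, see the recent work of Olive \cite{O}.

To our knowledge, no result covers a fertility that depends on $x$ and does not vanish near $a=0$. In that case the spatial modes are coupled, and the newborn reproduce before they can be controlled. One would expect that \eqref{sys} is nevertheless null controllable for every continuous $\beta\ge0$. We show that this is false, and we find the exact Gevrey class up to which it is true. Our assumptions on $k$ and $\omega$ are weaker than those of \cite{F1}, and the results are the following.
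\begin{itemize}
\item[(i)] Suppose that $\beta$ and $\mu$ are of Gevrey class $2$ in $a$ at $a=0$, or that $\beta=O(e^{-\nu/a})$ for some $\nu>0$ and $\mu$ is bounded. Then \eqref{sys} is null controllable at all ages if and only if $T>A-a_*$. For $a_*=A$ the cost is at most $e^{C/T}$ as $T\to0$. No regularity in $t$ or $x$ is needed (Theorem \ref{main}).
\item[(ii)] For every $\sigma>2$, every such $k$ and every $\omega$ that is not dense, controllability fails in all times for $\mu=0$ and some continuous $\beta(a,x)\ge0$. This $\beta$ is of Gevrey class $\sigma$ in $a$ and is $O(\exp(-\frac12a^{-1/(\sigma-1)}))$. Hence the exponents in both alternatives of (i) are optimal (Theorem \ref{counter}).
\item[(iii)] For arbitrary bounded rates and $a_*=A$, \eqref{partial} can be achieved for all $T>0$ and all $\delta>0$ (Corollary \ref{old}). By (ii), the value $\delta=0$ cannot be included.
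\end{itemize}
We do not treat controls that vanish near $a=0$.

For (i), we continue the adjoint state to negative ages. A Carleman estimate, applied in a Hilbert norm that measures the distance to holomorphic functions of the cohort variable, shows that this continuation is small near the points where the solution is small. The renewal term can then be absorbed in a second Carleman estimate. We use several standard ideas: the Carleman computation \cite{FI}, Davies' exponential weights \cite{D}, Miller's form \cite{Mi} of the Lebeau--Robbiano iteration \cite{LR}, and the reduction of observability to an estimate of the trace at $a=0$, as in \cite{MTZ1}. For (ii), we build a stationary adjoint state with compact support in $x$ from a contour integral. Here we use a classical transmutation kernel \cite{Ma} and the power series of the flatness approach \cite{MRR}.

Section \ref{s2} fixes the functional setting. Section \ref{s3} contains a local Carleman estimate, valid at nondegenerate and degenerate points. Section \ref{s4} proves (i) and (iii), and Section \ref{s5} proves (ii). The transmutation lemma is proved in the Appendix.

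Throughout, $C$ denotes a positive constant whose value may change at each occurrence. Neighbourhoods in the variable $x$ are relative to $[0,1]$.

\section{Well posedness}\label{s2}

The next two hypotheses are in force in the whole paper.

\begin{Hypothesis}\label{Hk}
There is a finite set $Z$, with $\{0,1\}\subset Z\subset[0,1]$, such that $k\in C[0,1]$ is positive and locally Lipschitz outside $Z$. For each $\xi\in Z$ there are $M_0\ge0$ and $M\in[0,2)$ with
\[
-M_0k\le(x-\xi)k'\le Mk\qquad\text{a.e. near }\xi .
\]
If $\xi\in Z\cap(0,1)$, then either $M<1$ or $1/k$ is not integrable near $\xi$.
\end{Hypothesis}

This includes the boundary, weakly interior and strongly interior degeneracies of the controllability theorem in \cite{F1}. An example is $k=|x-x_0|^\alpha$ with $x_0\in[0,1]$ and $0\le\alpha<2$.

\begin{Hypothesis}\label{Hb}
The rates are real and measurable, and $|\beta|,|\mu|\le R$ for some $R\ge1$.
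\end{Hypothesis}

Let $X=L^2((0,1),dx/k)$, with norm $\|\cdot\|$. Put $X^1=X\cap H^1_0(0,1)$ and $\cX=L^2(0,A;X)$. For a set $U\subset[0,1]$ and a time interval $J$ we write
\[
\|h\|_U=\|\one_Uh\|,\qquad \|h\|_{J\times U}^2=\int_J\|h(t)\|_U^2dt,\qquad \|h\|_{J}=\|h\|_{J\times[0,1]}.
\]
Let $L=k\partial_x^2$ be the nonpositive self-adjoint operator in $X$ associated with the form $\int_0^1h_x^2dx$ on $X^1$. Set $P=\partial_t-L$ and $\cE(J)=H^1(J;X)\cap L^2(J;D(L))$.

We recall some standard facts. If $|m|\le R$, the equation $Ph+mh=F$ on $J=[t_1,t_2]$ has a unique mild solution for each $h(t_1)\in X$, and
\begin{equation}\label{scalar}
\sup_J\|h(t)\|\le C\big(\|h(t_1)\|+\|F\|_J\big).
\end{equation}
The comparison principle holds. The solution belongs to $\cE(J)$ if $h(t_1)\in X^1$, and it always belongs to $\cE([t_1',t_2])$ for $t_1'>t_1$.

After reversing time, and keeping the names $\beta,\mu$ for the reversed rates, the adjoint system is
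\begin{equation}\label{adj}
v_t-v_a-Lv+\mu v=\beta\,v(t,0,x),\qquad v(t,A,x)=0,\qquad v(0)=v_0\in\cX .
\end{equation}
Both \eqref{sys} and \eqref{adj} are understood in the mild sense along characteristics. For \eqref{adj} we use the \emph{cohort variable} $c=t+a$, and we set $u(t,c)=v(t,c-t)$ and $q(t)=v(t,0)$. The equation becomes
\begin{equation}\label{coh}
Pu+\mu(t,c-t,x)u=\beta(t,c-t,x)\,q(t,x),\qquad q(c)=u(c,c).
\end{equation}
The initial condition is $u(0,c)=v_0(c)$ if $c<A$, and $u(c-A,c)=0$ if $c>A$.

\begin{Proposition}
For $y_0,v_0\in\cX$ and $f\in L^2(0,T;\cX)$, systems \eqref{sys} and \eqref{adj} have unique solutions, bounded in $\cX$ in terms of the data. For $0\le s<T$ and $0<a_0\le A$,
\begin{equation}\label{energy}
\int_s^{s+a_0}\sup_{s\le t\le\min\{c,T\}}\|u(t,c)\|^2dc\le C\int_s^{s+a_0}\|u(s,c)\|^2dc .
\end{equation}
Moreover,
\begin{equation}\label{dual}
\langle y(T),v_0\rangle_\cX-\langle y_0,v(T)\rangle_\cX=\int_0^T\langle \one_{(0,a_*)\times\omega}f(t),v(T-t)\rangle_\cX\,dt .
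\end{equation}
\end{Proposition}

\begin{proof}
Given $q$, solve the differential equation in \eqref{coh}. By \eqref{scalar},
\[
\|u(c,c)\|^2\le C\one_{c<A}\|v_0(c)\|^2+C\int_0^c\|q\|^2dt .
\]
So the map $q\mapsto(u(c,c))_c$ is a contraction for the norm $\|e^{-\lambda t}q\|_{(0,T)}$ when $\lambda$ is large. The same argument applies to $y(t,0)$. The same estimate started at time $s$, together with Gronwall's lemma, gives \eqref{energy}. For \eqref{dual}, integrate the derivative of $\langle y(t,a),v(T-t,a)\rangle$ along each characteristic, and then over all characteristics. The two terms containing $\beta$ cancel.
\end{proof}

\section{Carleman estimates}\label{s3}

A \emph{side} of a point $\xi\notin Z$ is a nonempty open interval in $(0,1)$ with endpoint $\xi$. A \emph{side} of $\xi\in Z$ is a set $\{x\in(0,1):0<|x-\xi|<r\}$ with $r>0$. We abbreviate $\cN_S(u)=\|u\|_S^2+\|Pu\|_S^2$.

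\begin{Theorem}\label{carl}
Let $\xi\in[0,1]$, let $\Sigma$ be a side and $W$ a neighbourhood of $\xi$, and let $\ve>0$. There exist a compact set $U\subset\Sigma\cap W$, a neighbourhood $V$ of $\xi$, and $\kappa,\ell_0,C>0$ with the following property. For every $\ell\in(0,\ell_0]$ there is a Borel function $\varrho$ on $[0,2\ell]\times[0,1]$ such that
\[
\one_{[\ell/2,2\ell]}(t)\one_V(x)\le\varrho(t,x)\le e^{\ve/\ell}\one_W(x)
\]
and, for all $u\in\cE([0,2\ell])$,
\begin{equation}\label{carleq}
\sup_{[0,2\ell]}\|\varrho u\|^2\le C\|\varrho Pu\|_{(0,2\ell)}^2+e^{2\ve/\ell}\cN_{(0,\ell)\times U}(u)+e^{-2\kappa/\ell}\cN_{(0,2\ell)\times W}(u).
\end{equation}
\end{Theorem}

Two features will be important: $\ve$ is arbitrary, and the estimate extends beyond the observation interval $(0,\ell)$.

We use the variable $z=\int_\xi^xk^{-1/2}$, which is finite because $M<2$, and we put $B_r=\{x\in[0,1]:|z|<r\}$. Outside $Z$,
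\begin{equation}\label{liou}
L=\partial_z^2+b\,\partial_z,\qquad b=-\frac{k'}{2\sqrt k}=-\frac12\partial_z\log k,\qquad \frac{dx}k=\frac{dz}{\sqrt k}.
\end{equation}
If $\Omega$ is Lipschitz in $(t,z)$ and $u\in\cE(J)$, testing $Pu$ with $\Omega^2u$ gives
\begin{equation}\label{ident}
\frac12\frac d{dt}\|\Omega u\|^2+\|(\Omega u)_z\|^2=\langle\Omega Pu,\Omega u\rangle+\int_0^1(\Omega\Omega_t+\Omega_z^2)u^2\frac{dx}k .
\end{equation}
The weight in time is $g(t)=32(t-\ell/2)^2/\ell^3$. On $[0,\ell]$ we have $|g'|\le32\ell^{-2}$ and $g''=64\ell^{-3}$.

\paragraph{The estimate away from the degeneracy}

\begin{Lemma}\label{basic}
Let $\ell\le1/2$. Let $\phi$ be smooth on an interval $\mathcal J$ of values of $z$ on which $b$ is bounded, and suppose that
\[
\phi'\ge8/\ell,\qquad\phi''\ge\max\{2/\ell,8b^2\},\qquad\phi''''\le\phi'^2\phi''.
\]
Put $\varphi=\phi(z)-g(t)$. If $h$ has compact support in $(0,\ell)\times\mathcal J$ and $h_t,h_{zz}\in L^2$, then
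\[
\sup_t\int e^{2\varphi}h^2dz+\iint\phi'^2\phi''e^{2\varphi}h^2\,dzdt\le12\iint e^{2\varphi}|Ph|^2dzdt .
\]
\end{Lemma}

\begin{proof}
Let $w=e^\varphi h$. Then $e^\varphi(h_t-h_{zz})=P^+w+P^-w$, where
\[
P^+w=-w_{zz}+(g'-\phi'^2)w,\qquad P^-w=w_t+2\phi'w_z+\phi''w .
\]
Set $I_0=\iint e^{2\varphi}|h_t-h_{zz}|^2$. Integrating by parts, and using $g''\le\phi'^2\phi''$ and $e^\varphi h_z=w_z-\phi'w$, we find
\begin{align*}
I_0\ge2\iint P^+w\,P^-w&=\iint4\phi''w_z^2+(4\phi'^2\phi''-\phi''''-g'')w^2\\
&\ge\iint\tfrac12\phi''e^{2\varphi}h_z^2+\phi'^2\phi''w^2 .
\end{align*}
Since $h_t-h_{zz}=Ph+bh_z$ and $2b^2\le\phi''/4$, it follows that $I_0\le4\iint e^{2\varphi}|Ph|^2$. Finally, multiplying $P^+w+P^-w$ by $w$ gives
\[
\sup_t\int w^2dz\le I_0+\iint(1+2\phi'^2+2|g'|)w^2\le I_0+\iint\phi'^2\phi''w^2\le2I_0.\qedhere
\]
\end{proof}

\paragraph{The weight near an arbitrary point}

\begin{Lemma}\label{weight}
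There is $C_*>0$ such that, for small $d>0$ and $\ell\le\ell_0(d)$, some positive continuous function $\Omega_0$ on $B_{3d}$ satisfies
\[
\Omega_0\le e^{C_*d/\ell}\ \text{ on }B_{3d},\qquad\Omega_0\ge1\ \text{ on }B_d,\qquad\Omega_0\le e^{-d/\ell}\ \text{ on }B_{3d}\setminus(B_{2d}\cup\Sigma),
\]
and $\Omega=e^{-g}\Omega_0$ satisfies, with $C$ independent of $\ell$,
\begin{equation}\label{compact}
\sup_t\|\Omega h\|^2\le C\|\Omega Ph\|^2_{(0,\ell)}
\end{equation}
for all $h\in\cE([0,\ell])$ with compact support in $(0,\ell)\times B_{3d}$.
\end{Lemma}

\begin{proof}
Suppose $\xi\notin Z$. By reflection we may assume that $\Sigma$ lies to the right of $\xi$. Take $\Omega_0=e^\phi$ with $\phi=(10(z+d)+(z+d)^2)/\ell$, and apply Lemma \ref{basic}.

Suppose now that $\xi\in Z$. For $x$ near $\xi$ and $0<s\le1$, Hypothesis \ref{Hk} gives
\[
s^Mk(x)\le k(\xi+s(x-\xi))\le s^{-M_0}k(x).
\]
Hence $|z|$ is comparable to $|x-\xi|/\sqrt{k(x)}$, and $|b|\le C/|z|$. Moreover, for small $r$,
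\begin{equation}\label{poinc}
\|h\|\le Cr\|h_z\|\qquad\text{if }h\in X^1\text{ vanishes outside }B_r .
\end{equation}
Indeed, if $\xi\in\{0,1\}$ or $1/k$ is not integrable near $\xi$, then $h(\xi)=0$. In this case \eqref{poinc} follows from $1/k\le Cr^2|x-\xi|^{-2}$ and Hardy's inequality. Otherwise $M<1$. Between $\xi$ and an endpoint $x_r$ of $B_r$ we then have $h^2\le|x_r-\xi|\int h_x^2$ and $\int1/k\le C|x_r-\xi|/k(x_r)$, which again gives \eqref{poinc}.

Put $r=\gamma\ell$, where $\gamma\le1$ is to be fixed. For large $K$ and $r\le z\le3d$ let
\[
\phi(z)=K\Big(\frac{2z}r-\log\frac zr\Big)+\frac{z^2}\ell+\text{const},\qquad\phi(2r)=0 .
\]
Then $\phi'\ge K/r$, $\phi''=K/z^2+2/\ell$ and $\phi''''=6K/z^4$, so Lemma \ref{basic} applies. Let $k_\pm$ be the value of $k$ at $z=\pm2r$; only one sign occurs if $\xi\in\{0,1\}$. Define
\[
\Omega_0=1\ \text{ on }B_{2r},\qquad\Omega_0=(k/k_\pm)^{1/4}e^{\phi(|z|)}\ \text{ for }\pm z\ge2r .
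\]
Since $|\partial_z\log k|\le C/|z|\le\phi'(|z|)$, we have $1\le\Omega_0\le e^{2\phi(|z|)}$ for $|z|\ge2r$. This gives the first two bounds on $\Omega_0$. The third is void.

It remains to prove \eqref{compact}. In the rest of the proof $C$ is independent of $K$. Put
\[
\mathcal F=\|\Omega Ph\|_{(0,\ell)}^2,\qquad\mathcal M=r^{-4}\|e^{-g}h\|^2_{(0,\ell)\times(B_{3r}\setminus B_{2r})}.
\]
Use \eqref{ident} with the weight $e^{-g}\zeta(z)$, where $\zeta=1$ on $B_{2r}$, $\zeta=0$ outside $B_{3r}$ and $|\zeta_z|\le1/r$. Since $|g'|\le32\gamma^2r^{-2}$, inequality \eqref{poinc} absorbs the term containing $g'$ once $\gamma$ is fixed small enough. We obtain
\begin{equation}\label{inner}
\sup_t\|e^{-g}h\|^2_{B_{2r}}+\int_0^\ell e^{-2g}\big(\|h_z\|^2_{B_{2r}}+r^{-2}\|h\|^2_{B_{2r}}\big)dt\le Cr^2(\mathcal M+\mathcal F).
\end{equation}
Next let $\tilde\zeta$ be a fixed smooth function of $|z|/r$, equal to $0$ on $B_{3r/2}$ and to $1$ outside $B_{2r}$. Then
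\[
|P(\tilde\zeta h)|\le C|Ph|+C\big(r^{-1}|h_z|+r^{-2}|h|\big)\one_{B_{2r}}.
\]
Apply Lemma \ref{basic} to $\tilde\zeta h$ for each sign of $z$, and divide by $\sqrt{k_\pm}$. For $|z|\ge2r$ we have $e^{2\varphi}dz/\sqrt{k_\pm}=\Omega^2dx/k$. For $r\le|z|\le3r$ the values $k$ and $k_\pm$ are comparable, and $\phi\le0$ for $|z|\le2r$. By \eqref{inner}, therefore,
\[
\sup_t\|\Omega h\|^2_{B_{3d}\setminus B_{2r}}+K^3\mathcal M\le C(\mathcal M+\mathcal F).
\]
Fix $K$ with $K^3\ge2C$. Together with \eqref{inner}, this proves \eqref{compact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{carl}]
Fix $d$ so small that Lemma \ref{weight} applies, $B_{5d}\subset W$, $B_{5d}\cap Z\subset\{\xi\}$, and $C_*d+d\le\min\{\ve,1\}/2$. We also require that $\Sigma$ contain each component of $B_{5d}\setminus\{\xi\}$ that it meets. Put $U=\Sigma\cap\{d\le|z|\le4d\}$.

Let $\chi=\chi_1(t/\ell)\chi_2(z)$ be a smooth cutoff with values in $[0,1]$, supported in $(0,\ell)\times B_{3d}$ and equal to $1$ on $[\ell/4,3\ell/4]\times B_{2d}$. Apply \eqref{compact} to $\chi u$. Where $\chi_t\ne0$ we have $g\ge2/\ell$, so $\Omega\le e^{-1/\ell}$. The spatial commutator is bounded by $C\chi_1(|u|+|u_z|)$ and is supported in $B_{3d}\setminus B_{2d}$. There $\Omega\le e^{\ve/(2\ell)}$ inside $\Sigma$, and $\Omega\le e^{-d/\ell}$ outside $\Sigma$. We estimate $\chi_1u_z$ by Caccioppoli's inequality, which is \eqref{ident} with weight $\chi_1$ times a cutoff in $z$. The result is
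\begin{equation}\label{first}
\sup_t\|\chi\Omega u\|^2\le C\|\chi\Omega Pu\|^2_{(0,\ell)}+\frac C{\ell^2}\Big(e^{\ve/\ell}\cN_{(0,\ell)\times U}(u)+e^{-2d/\ell}\cN_{(0,\ell)\times W}(u)\Big).
\end{equation}

To reach time $2\ell$, let $\lambda=d/(16\ell)$ and
\[
\Omega_1=\one_{t\ge\ell/2}\,\zeta(z)\exp\big(-\lambda|z|-\lambda^2(t-\ell/2)\big),
\]
where now $0\le\zeta\le1$ is supported in $B_d$ and equals $1$ on $B_{d/2}$. For $t>\ell/2$, the coefficient $\Omega_1\partial_t\Omega_1+(\partial_z\Omega_1)^2$ vanishes on $B_{d/2}$ and is at most $C\ell^{-2}e^{-\lambda d}\one_W$ elsewhere. Also $\Omega_1\le\chi\Omega$ at $t=\ell/2$. Hence \eqref{ident} gives
\[
\sup_t\|\Omega_1u\|^2\le C\sup_t\|\chi\Omega u\|^2+C\|\Omega_1Pu\|^2_{(0,2\ell)}+C\ell^{-2}e^{-\lambda d}\|u\|^2_{(0,2\ell)\times W}.
\]
Finally $\Omega_1\ge e^{-\lambda d/4}$ on $[\ell/2,2\ell]\times B_{d/8}$. With \eqref{first}, this proves the theorem for $\varrho=e^{\lambda d/4}(\chi\Omega+\Omega_1)$, $V=B_{d/8}$ and $\kappa=d^2/100$.
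\end{proof}

\begin{Corollary}\label{vector}
Keep the notation of Theorem \ref{carl}. Let $H$ be a separable Hilbert space and let $u$ belong to the $H$-valued version of $\cE([0,2\ell])$. Suppose that $|Pu|_H\le2R|u|_H+F$ a.e. in $(0,2\ell)\times W$. Then, for small $\ell$,
\[
\sup_{[\ell/2,2\ell]}\big\||u|_H\big\|_V\le Ce^{\ve/\ell}\Big(\big\||u|_H\big\|_{(0,\ell)\times U}+\|F\|_{(0,2\ell)\times W}\Big)+Ce^{-\kappa/\ell}\big\||u|_H\big\|_{(0,2\ell)} .
\]
Neither $C$ nor the smallness condition on $\ell$ depends on $H$.
\end{Corollary}

\begin{proof}
Sum \eqref{carleq} over the components of $u$ in an orthonormal basis. The term $CR^2\|\varrho|u|_H\|_{(0,2\ell)}^2\le2CR^2\ell\sup_t\|\varrho|u|_H\|^2$ is absorbed by the left side.
\end{proof}

\section{Observability and controllability}\label{s4}

\begin{Hypothesis}\label{Ho}
The open set $\omega$ meets every component of $(0,1)\setminus Z$.
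\end{Hypothesis}

\begin{Hypothesis}\label{HG}
One of the following conditions holds.
\begin{itemize}
\item[(A)] $|\beta(t,a,x)|\le Re^{-1/(Ra)}$ a.e. in $Q$.
\item[(B)] For $m=\beta$ and for $m=\mu$ there are measurable functions $m_j(t,x)$ such that
\begin{equation}\label{gev}
\Big|m(t,a,x)-\sum_{j<n}m_j(t,x)a^j\Big|\le R^{n+1}n!\,a^n\qquad\text{a.e. in }Q,\text{ for all }n\ge0 .
\end{equation}
\end{itemize}
\end{Hypothesis}

Condition (A) contains the assumption of \cite{F1} that $\beta$ vanishes near $a=0$. By Taylor's formula, \eqref{gev} holds for some $R$ if $|\partial_a^nm|\le C^{n+1}(n!)^2$ for small $a$. In particular (B) covers all bounded rates that are independent of $a$, or uniformly analytic in $a$, near $a=0$.

By a \emph{solution on} $J=[t_1,t_2]$ we mean a solution $u$ of \eqref{coh} in the triangle $t_1\le t\le c\le t_2$, with $u(t_1,\cdot)\in L^2(J;X)$. We call it \emph{regular} if it is the restriction of a solution on an interval starting before $t_1$. We put
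\[
[u]_{J,V}^2=\int_J\sup_{t_1\le t\le c}\|u(t,c)\|_V^2\,dc,\qquad[u]_J=[u]_{J,[0,1]} .
\]
Note that $\|q\|_{J\times V}\le[u]_{J,V}$. The constants below depend on the rates only through $R$ and the choice of (A) or (B). So the statements are invariant under translations in time.

The next lemma is the main step. It carries smallness from a side of $\xi$ to a full neighbourhood of $\xi$.

\begin{Lemma}\label{key}
Assume Hypothesis \ref{HG}, and let $\Sigma$ be a side of $\xi\in[0,1]$. There exist a compact set $U\subset\Sigma$, a neighbourhood $V$ of $\xi$, $\kappa>0$ and $\gamma\in(0,1/4]$ such that the following holds for small $\ell$. If $u$ is a regular solution on $J=[0,2\ell]$ with $[u]_J\le1$ and $[u]_{J,U}\le e^{-1/\ell}$, then
\[
\|q\|_{(\ell+\gamma\ell,\,\ell+2\gamma\ell)\times V}\le e^{-\kappa/\ell}.
\]
\end{Lemma}

\begin{proof}
Put $\nu=1/(9R)$ and $I=(\ell,2\ell)$.

In case (A), continue each $u(\cdot,c)$ for $t>c$ by $Pu=0$. Then $|Pu|\le R|u|+Re^{-\nu/\ell}|q|$. For $c\in I$, apply Corollary \ref{vector} with $H=\mathbb R$, $W=[0,1]$ and $\ve=\nu/2$. Evaluating at $t=c$ and integrating in $c$ gives $\|q\|_{I\times V}\le C(e^{-\nu/(2\ell)}+e^{-\kappa/\ell})$, which suffices.

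We treat case (B) in four steps. The set $U$ will be $U_1\cup U_2$, where $U_1$ and $U_2$ are chosen in Steps 2 and 4, independently of $u$ and $\ell$.

\emph{Step 1: continuation to negative ages.}
Comparing \eqref{gev} for $n=j$ and $n=j+1$ as $a\to0$ gives $|m_j|\le R^{j+1}j!$. Let $\beta^\sharp,\mu^\sharp$ be the polynomials in \eqref{gev} with $n=\lfloor\nu/\ell\rfloor$. Since $3\ell Rn\le1/3$,
\begin{gather*}
|\beta^\sharp|,|\mu^\sharp|\le2R\quad\text{for }a\in\mathbb C,\ |a|\le3\ell,\\
|\beta-\beta^\sharp|,|\mu-\mu^\sharp|\le3Re^{-\nu/\ell}\quad\text{for }0<a<2\ell .
\end{gather*}
Continue $u(\cdot,c)$ for $t>c$ by solving \eqref{coh} with the rates $\beta^\sharp,\mu^\sharp$ and the same $q$. Since $u$ is regular, $c\mapsto u(\cdot,c)$ belongs to $L^2(J;\cE(J))$. By \eqref{scalar}, $\int_J\sup_{t\in J}\|u(t,c)\|^2dc\le C$. On the whole square $J\times J$ we have
\begin{equation}\label{square}
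|Pu|\le2R(|u|+|q|)
\end{equation}
and
\begin{equation}\label{sharp}
\begin{gathered}
Pu+\mu^\sharp(t,c-t,x)u=\beta^\sharp(t,c-t,x)q+F,\\
\int_J\|F(\cdot,c)\|_J^2\,dc\le Ce^{-2\nu/\ell}.
\end{gathered}
\end{equation}

\emph{Step 2: near $\xi$, the solution is almost holomorphic in $c$.}
Let $D=\{c\in\mathbb C:|c-\ell|<2\ell\}$. Let $H$ be the space $L^2(I;\mathbb C)$ with the norm
\[
|h|_H^2=\inf\Big\{\ell^{-1}\|G\|^2_{L^2(D)}+e^{2\nu/\ell}\|h-G\|^2_{L^2(I)}:\ G\text{ holomorphic in }D\Big\}.
\]
This is the quotient norm of a direct sum of two Hilbert spaces, so $H$ is a Hilbert space. We have
\[
C^{-1}\|h\|_{L^2(I)}\le|h|_H\le e^{\nu/\ell}\|h\|_{L^2(I)}.
\]
For $t\in J$, the coefficients in \eqref{sharp} are holomorphic in $c\in D$ and bounded by $2R$. Therefore multiplication by $\mu^\sharp$ has norm at most $2R$ in $H$, and $|\beta^\sharp|_H\le C$. Regarding $u(t,\cdot,x)$ as an element of $H$, we get
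\[
|Pu|_H\le2R|u|_H+C|q|+e^{\nu/\ell}\|F(t,\cdot,x)\|_{L^2(I)} .
\]
The last two terms are bounded in $L^2(J;X)$, uniformly in $\ell$.

Apply Corollary \ref{vector} with $W=[0,1]$ and $\ve=\nu/2$, and call the resulting sets $U_1,V_1$. If $t<\ell$ and $c\in I$, then $(t,c)$ lies in the original triangle. Hence $\||u|_H\|_{(0,\ell)\times U_1}\le e^{(\nu-1)/\ell}\le1$. Also $\||u|_H\|_J\le Ce^{\nu/\ell}$. So, for some $\kappa_1\in(0,\nu/2]$,
\begin{equation}\label{holo}
\sup_{[\ell,2\ell]}\big\||u|_H\big\|_{V_1}\le Ce^{(\nu-\kappa_1)/\ell}.
\end{equation}

\emph{Step 3: extrapolation in $c$.}
Let $h\in H$, and let $G$ attain the infimum defining $|h|_H$. Then $|G|\le C\ell^{-1/2}|h|_H$ for $|c-\ell|\le3\ell/2$. The Taylor polynomial $p$ of $G$ at $\ell$, of degree $N=\lceil3\nu/\ell\rceil$, therefore satisfies
\[
\|h-p\|_{L^2(I)}\le\big(e^{-\nu/\ell}+C(2/3)^N\big)|h|_H\le Ce^{-\nu/\ell}|h|_H .
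\]
Let $I_\gamma=(\ell+2\gamma\ell,2\ell)$. The Legendre polynomial of degree $j$ is bounded by $1$ on $[-1,1]$, and by $(|s|+\sqrt{s^2-1})^j$ at real points $|s|\ge1$. Expanding $p$ in the Legendre basis of $I_\gamma$ gives, with an absolute constant $C$,
\[
\|p\|_{L^2(I)}\le C(N+1)e^{CN\sqrt\gamma}\|p\|_{L^2(I_\gamma)} .
\]
We can thus fix $\gamma\in(0,1/4]$ such that, for small $\ell$ and all $h\in H$,
\begin{equation}\label{extra}
\|h\|_{L^2(I)}\le e^{\kappa_1/(2\ell)}\big(\|h\|_{L^2(I_\gamma)}+e^{-\nu/\ell}|h|_H\big).
\end{equation}

\emph{Step 4: absorption of the renewal term.}
Use Theorem \ref{carl} with $W=V_1$ and $\ve=\gamma\kappa_1/4$ on the time interval $J'=[\ell,\ell+2\gamma\ell]$, so that $\gamma\ell$ takes the place of $\ell$. It provides $U_2\subset\Sigma\cap V_1$, $V$, $\kappa_2$ and $\varrho$. If $t\in J'$ and $c\in I_\gamma$, then $(t,c)$ lies in the original triangle. So \eqref{extra}, \eqref{holo} and the assumption on $[u]_{J,U}$ give
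\[
\int_{J'}\|u(\cdot,c)\|^2_{J'\times U_2}\,dc\le Ce^{\kappa_1/\ell}\big(e^{-2/\ell}+e^{-2\kappa_1/\ell}\big)\le Ce^{-\kappa_1/\ell}.
\]
This bound includes the negative ages $c<t$. We also have $\|q\|^2_{J'\times U_2}\le e^{-2/\ell}$.

Put $S=\int_{J'}\sup_{t\in J'}\|\varrho(t)u(t,c)\|^2dc$. Taking $t=c$ shows that $\|\varrho q\|^2_{J'}\le S$. Apply \eqref{carleq} to each $u(\cdot,c)$, integrate over $c\in J'$ and use \eqref{square}. We obtain
\[
S\le C\ell S+Ce^{-\kappa_1/(2\ell)}+Ce^{-2\kappa_2/(\gamma\ell)} .
\]
For small $\ell$ the first term is absorbed. Since $\varrho\ge1$ on $(\ell+\gamma\ell,\ell+2\gamma\ell)\times V$, the lemma follows.
\end{proof}

\begin{Proposition}\label{interp}
Assume Hypotheses \ref{Ho} and \ref{HG}. For every $N>0$ there are $C_N,\tau_N>0$ such that every solution on $[0,\tau]$, with $\tau\le\tau_N$, satisfies
\[
\|q\|_{(\tau/4,\tau/2)}\le e^{C_N/\tau}\Big(\int_0^\tau\|u(\cdot,c)\|^2_{(0,c)\times\omega}\,dc\Big)^{1/2}+e^{-N/\tau}[u]_{[0,\tau]} .
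\]
\end{Proposition}

\begin{proof}
Suppose that this fails for some $N$. Then there are $\tau_n\to0$ and solutions $u_n$ on $[0,\tau_n]$, whose rates may depend on $n$, such that
\begin{equation}\label{contra}
\begin{gathered}
[u_n]_{[0,\tau_n]}=1,\qquad\int_0^{\tau_n}\|u_n(\cdot,c)\|^2_{(0,c)\times\omega}\,dc\le e^{-2n/\tau_n},\\
\|q_n\|_{(\tau_n/4,\tau_n/2)}\ge e^{-N/\tau_n}.
\end{gathered}
\end{equation}
Call a sequence $r_n\ge0$ \emph{negligible} if $\tau_n\log r_n\to-\infty$. Call $V\subset[0,1]$ \emph{good} if $[u_n]_{\tau_nI,V}$ is negligible for every compact interval $I\subset(0,1)$. Let $\mathcal O$ be the union of the relatively open good sets. Every compact subset of $\mathcal O$ is good. It suffices to prove that $\mathcal O=[0,1]$, since this contradicts the last inequality in \eqref{contra}.

First, $\omega\subset\mathcal O$. Indeed, use \eqref{ident} with $\Omega=\chi(t/\tau_n)\zeta(x)$, where $\zeta\in C_c^\infty(\omega)$, $\chi(0)=0$ and $\chi=1$ on $I$. This gives
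\[
\sup_{t\le c}\|\Omega u_n(t,c)\|^2\le C\tau_n^{-1}\|u_n(\cdot,c)\|^2_{(0,c)\times\omega}+C\|\Omega q_n\|^2_{(0,\tau_n)} .
\]
After integration over $c\in(0,\tau_n)$, the last term gains a factor $\tau_n$ and is absorbed by the left side. What remains is negligible.

Next we claim that $\xi\in\mathcal O$ whenever a side $\Sigma$ of $\xi$ lies in $\mathcal O$. Take $U,V,\kappa,\gamma$ from Lemma \ref{key}; the set $U$ is good. Fix compact intervals $I\subset\operatorname{int}I'$ in $(0,1)$ and a large integer $m$, and let $\ell=\tau_n/m$. For large $n$ we have $[u_n]_{\tau_nI',U}\le e^{-1/\ell}$, so the lemma applies on every subinterval of $\tau_nI'$ of length $2\ell$. Covering $\tau_nI$ by intervals of length $\gamma\ell$, we obtain
\[
\|q_n\|_{\tau_nI\times V}\le C_me^{-\kappa m/\tau_n}\qquad\text{for large }n .
\]
Since $m$ is arbitrary, the left side is negligible, for every $I$.

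Now take $U',V',\kappa'$ from Corollary \ref{vector} with $W=V$ and $\ve=1$. For $s\le c$ in $\tau_nI$, apply the corollary to $u_n(\cdot,c)$ on $[s-\ell,s+\ell]$, continuing this function by $Pu=0$ for $t>c$. Evaluate at $t=s$, take the supremum over $s$ and integrate in $c$. We get
\[
[u_n]_{\tau_nI,V'}\le Ce^{m/\tau_n}\big([u_n]_{\tau_nI',U'}+\|q_n\|_{\tau_nI'\times V}\big)+Ce^{-\kappa'm/\tau_n}.
\]
The first term is negligible, and $m$ is arbitrary. So $V'$ is good, and the claim is proved.

By the claim, no component of $\mathcal O$ has an endpoint outside $Z$. Hypothesis \ref{Ho} then gives $(0,1)\setminus Z\subset\mathcal O$. A further application of the claim gives $Z\subset\mathcal O$.
\end{proof}

\begin{Theorem}\label{obs}
Assume Hypotheses \ref{Ho} and \ref{HG}. Let $T>A-a_*$, and put $\vartheta=\min\{1,a_*,T-A+a_*\}$. Then every solution of \eqref{adj} satisfies
\begin{equation}\label{obseq}
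\|v(T)\|_\cX\le e^{C/\vartheta}\Big(\int_0^T\!\!\int_0^{a_*}\!\!\int_\omega\frac{v^2}k\,dx\,da\,dt\Big)^{1/2}.
\end{equation}
Here $C$ depends only on $k,\omega,R,A$ and an upper bound for $T$.
\end{Theorem}

\begin{proof}
Denote by $\mathrm{Obs}$ the square root in \eqref{obseq}. We first note that, if $Ph+mh=F$ on $(0,\tau)$ with $|m|\le R$ and $\tau$ small, then
\begin{equation}\label{one}
\|h(\tau)\|\le e^{C_0/\tau}\big(\|h\|_{(0,\tau)\times\omega}+\|F\|_{(0,\tau)}\big)+e^{-1/\tau}\|h(0)\| .
\end{equation}
For $F=0$, this follows from \eqref{scalar} and Proposition \ref{interp}, applied to $u(t,c)=h(t)$ with $\beta=0$, $\mu=m$ and $N=2$. For general $F$, subtract the solution with zero initial value.

Let $\theta=\min\{\vartheta/2,\theta_0\}$, where $\theta_0$ is a small constant. Fix $s\in[0,T-\theta]$ and put
\[
E(t)^2=\int_t^{s+a_*}\|u(t,c)\|^2dc,\qquad s\le t\le s+\theta .
\]
Let $s\le t<t+\tau\le s+\theta$. Apply \eqref{one} to each cohort on $(t+\tau/4,t+\tau/2)$ and use \eqref{energy}. This gives
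\[
E(t+\tau)\le Ce^{4C_0/\tau}\big(\mathrm{Obs}+\|q\|_{(t+\tau/4,t+\tau/2)}\big)+Ce^{-4/\tau}E(t).
\]
By \eqref{energy} we also have $[u]_{[t,t+\tau]}\le CE(t)$. So Proposition \ref{interp}, with $N=4C_0+4$, yields
\begin{equation}\label{step}
E(t+\tau)\le e^{C_1/\tau}\,\mathrm{Obs}+e^{-1/\tau}E(t),
\end{equation}
provided that $\theta_0$ is small enough.

We iterate as in \cite{Mi}. Let $r=(C_1+1)/(C_1+2)$, $t_j=s+\theta r^j$, $\tau_j=t_j-t_{j+1}$ and $p_j=e^{-(C_1+1)/\tau_j}$. Then \eqref{step} gives
\[
p_jE(t_j)-p_{j+1}E(t_{j+1})\le e^{-1/\tau_j}\,\mathrm{Obs}\le\tau_j\,\mathrm{Obs}.
\]
Summing over $j\ge0$, we find $E(s+\theta)\le e^{C/\theta}\mathrm{Obs}$. In other words,
\begin{equation}\label{young}
\|v(t)\|_{L^2(0,a_*-\theta;X)}\le e^{C/\theta}\,\mathrm{Obs}\qquad\text{for all }t\in[\theta,T].
\end{equation}
Since $a_*-\theta\ge\theta$, inequalities \eqref{energy} and \eqref{young} imply $\|q\|_{(\theta,T)}\le e^{C/\theta}\mathrm{Obs}$.

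Finally let $a>a_*-\theta$. The cohort that has age $a$ at time $T$ starts from zero at time $T-A+a\ge\theta$. By \eqref{scalar}, $\|v(T,a)\|\le C\|q\|_{(\theta,T)}$. Together with \eqref{young} at $t=T$, this proves \eqref{obseq}.
\end{proof}

We can now prove the main positive result.

\begin{Theorem}\label{main}
Assume Hypotheses \ref{Hk}, \ref{Hb}, \ref{Ho} and \ref{HG}. If $T>A-a_*$, then for every $y_0\in\cX$ there is $f\in L^2(0,T;\cX)$ such that the solution of \eqref{sys} satisfies
\[
y(T,a,x)=0\qquad\text{for a.e. }(a,x)\in(0,A)\times(0,1).
\]
Moreover $\|f\|_{L^2(0,T;\cX)}\le e^{C/\vartheta}\|y_0\|_\cX$, with $C$ and $\vartheta$ as in Theorem \ref{obs}. If $0<T\le A-a_*$, the system is not null controllable in time $T$.
\end{Theorem}

\begin{proof}
By \eqref{dual} and Douglas' range inclusion lemma \cite{Do}, null controllability is equivalent to an inequality $\|v(T)\|_\cX\le K\,\mathrm{Obs}$, and $K$ then bounds the cost. So the first part follows from Theorem \ref{obs}.

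Let $T\le A-a_*$. Take $v_0=\one_{(A-\ve,A)}(a)h(x)$, with $0\le h\in X\setminus\{0\}$ and $\ve<a_*$. By \eqref{energy}, $q=0$ on $(0,T)$. Thus only the cohorts $c\in(A-\ve,A)$ are nonzero. Each is observed for a time at most $\ve$, so $\mathrm{Obs}^2\le C\ve^2$. By comparison, $\|v(T)\|_\cX^2\ge\ve e^{-2RT}\|e^{TL}h\|^2$, and $e^{TL}h\neq0$. Letting $\ve\to0$ shows that observability fails.
\end{proof}

\begin{Corollary}\label{old}
Assume only Hypotheses \ref{Hk}, \ref{Hb} and \ref{Ho}, and let $a_*=A$. For all $T>0$, $\delta\in(0,A)$ and $y_0\in\cX$ there is a control, of norm at most $e^{C/\min\{\delta,T\}}\|y_0\|_\cX$, for which \eqref{partial} holds.
\end{Corollary}

\begin{proof}
Let $\theta=\min\{\delta,T\}$ and take $f=0$ up to time $T-\theta$. Afterwards use the null control that Theorem \ref{main} gives for the datum $y(T-\theta)$ and the fertility $0$. For $a>\delta$, the characteristic ending at $(T,a)$ does not meet age zero during $[T-\theta,T]$. So $y(T,a)$ is the same as for the fertility $0$, and it vanishes.
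\end{proof}

\section{Failure of controllability above Gevrey class 2}\label{s5}

Let $\cG^\sigma$ be the class of functions $g$ on $[0,A]\times[0,1]$ such that all derivatives $\partial_a^ng$ are jointly continuous and $|\partial_a^ng|\le C^{n+1}(n!)^\sigma$ for some $C$.

\begin{Theorem}\label{counter}
Assume Hypothesis \ref{Hk}. Let $\sigma>2$ and $\mu=0$, and suppose that $\overline\omega\ne[0,1]$. There exist a time-independent fertility $\beta\in\cG^\sigma$, with
\[
0\le\beta(a,x)\le C\exp\big(-\tfrac12a^{-1/(\sigma-1)}\big),
\]
and a nonzero continuous function $v\in\cX$, such that every solution of \eqref{sys} satisfies
\begin{equation}\label{cons}
\langle y(T),v\rangle_\cX=\langle y_0,v\rangle_\cX,
\end{equation}
whatever the time $T$, the age $a_*$ and the control $f$. In particular, \eqref{sys} is neither null nor approximately controllable in any time. Moreover, for some $y_0\ge0$, the norm $\|y(T)\|_\cX$ has a positive lower bound independent of $T$ and $f$.
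\end{Theorem}

Put $\alpha=1/(\sigma-1)\in(0,1)$ and $\cP=-\partial_a-L$. Fix an open interval $\cI\subset(0,1)$ whose closure avoids $Z\cup\overline\omega$. We call a real function $v$ \emph{admissible} if it is continuous, has compact support in $[0,A]\times\cI$, and $v_a,v_x,v_{xx}$ are continuous for $a>0$. We will find an admissible $v\ne0$ with
\begin{equation}\label{stat}
\cP v=\beta(a,x)\,v(0,x),\qquad v(A,x)=0 .
\end{equation}
Such a $v$ is a stationary solution of \eqref{adj} that vanishes for $x\in\omega$. So \eqref{dual} gives \eqref{cons}, and the remaining assertions follow at once.

Lemma \ref{block} below solves the equation in \eqref{stat} on a short interval, without the condition at $a=A$. Lemmas \ref{move} and \ref{triple} then allow us to impose that condition while keeping $\beta\ge0$. In this section $\nu$ denotes a small positive constant, which may change at each occurrence.

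\paragraph{A solution with compact support in space}
Fix an integer $p$ with $p/(p+2)>\alpha$. Set $\Psi(w)=\exp(-(1-w^2)^{-p})$ and $\Gamma=\{a\in\mathbb C\setminus\{0\}:|\arg a|<1/10\}$. Functions of $s\in(-1,1)$ are extended by zero to $\mathbb R$.

\begin{Lemma}\label{contour}
There exist $\eta>0$ and a smooth function $u$ on $\Gamma\times\mathbb R$ with the following properties. It is holomorphic in $a$, real for real $a$, even in $s$, and zero for $|s|\ge1$. As $a\to0^+$, $u(a,\cdot)\to\Psi$ uniformly. For $a$ in any bounded subset of $\Gamma$,
\begin{equation}\label{err}
|\partial_s(u_a+u_{ss})|\le C\,\Psi(s)^{1+\eta/2}\exp\big(-\nu|a|^{-p/(p+2)}\big).
\end{equation}
\end{Lemma}

\begin{proof}
Let $|s|<1$ and $\rho=1-s^2$. Consider the triangle formed by the points $w=s+\theta\rho(s+i\tau)$, with $0\le\theta\le\eta$ and $|\tau|\le2$. On it,
\begin{gather*}
1-w^2=\rho\big(1-2\theta s(s+i\tau)+O(\theta^2)\big),\\
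\operatorname{Re}(1-w^2)^{-p}=\rho^{-p}\big(1+2p\theta s^2+O(\theta^2)\big).
\end{gather*}
If $\eta$ is small and $|s|\ge3/4$, the last expression is at least $(1+\theta)\rho^{-p}$. For $|s|\le3/4$ it is bounded. So, for all $|s|<1$,
\begin{equation}\label{psi}
|\Psi(w)|\le C\,\Psi(s)^{1+\theta}.
\end{equation}
Let $w_\pm=s+\eta\rho(s\pm2i)$, and define
\[
u(a,s)=\int_{w_-}^{w_+}\Psi(w)\,\frac{e^{(w-s)^2/(4a)}}{i\sqrt{4\pi a}}\,dw,
\]
where the path is the broken line through $s$. On this path,
\[
\operatorname{Re}\frac{(w-s)^2}{4a}\le-\frac{\theta^2\rho^2}{2|a|}\qquad(a\in\Gamma).
\]
Hence $|u|\le C\Psi(s)$. Substitute $w=s+\sqrt a\,\zeta$. The integral of $e^{\zeta^2/4}$ over the infinite broken line equals $i\sqrt{4\pi}$, so $u(a,s)\to\Psi(s)$ locally uniformly in $(-1,1)$. By the bound on $u$, the convergence is uniform. Every derivative of $u$ is $O(\rho^{-C}\Psi(s))$, locally uniformly in $a$, so the extension by zero is smooth. The substitutions $w\mapsto\bar w$ and $w\mapsto-w$ give reality and evenness.

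The kernel is annihilated by $\partial_a+\partial_s^2$. Thus $\partial_s(u_a+u_{ss})$ consists only of terms evaluated at the endpoints $w_\pm$. By \eqref{psi} with $\theta=\eta$, these are bounded by
\[
C(\rho|a|)^{-C}\,\Psi(s)^{1+\eta/2}\exp\Big(-\frac\eta2\rho^{-p}-\frac{\eta^2\rho^2}{2|a|}\Big).
\]
Since $\max\{\rho^{-p},\rho^2/|a|\}\ge|a|^{-p/(p+2)}$, we obtain \eqref{err}.
\end{proof}

The next lemma, proved in the Appendix, transfers this function from $\partial_s^2$ to $L$. Given an open interval $I\Subset\cI$, we choose the origin of the variable $z$ in \eqref{liou} so that $I=\{|z|<d\}$.

\begin{Lemma}\label{trans}
If $I$ is short enough, there is a Lipschitz function $E$, with $1/2\le E\le2$, such that the operator
\[
\cS h(x)=-\one_I(x)\int_{|z|/d}^1E(s,x)h'(s)\,ds
\]
has the following property. For every even $h\in C^\infty(\mathbb R)$ supported in $[-1,1]$, we have $\cS h\in C^2[0,1]$, $L\cS h=d^{-2}\cS(h'')$ and $\|\cS h\|_\infty\le C\|h\|_\infty$.
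\end{Lemma}

\begin{Lemma}\label{block}
For every short open interval $I\Subset\cI$ there are an admissible $v_I$ and a function $\beta_I\in\cG^\sigma$, both zero for $x\notin I$, such that $q_I:=v_I(0,\cdot)>0$ on $I$,
\[
\cP v_I=\beta_Iq_I,\qquad\text{and}\qquad0<\beta_I\le Ce^{-a^{-\alpha}/2}\quad\text{on }(0,A]\times I .
\]
Moreover $v_I$ extends holomorphically to $a\in\Gamma$, with local bounds uniform in $x$.
\end{Lemma}

\begin{proof}
Put $\psi(x)=\Psi(z/d)$ on $I$, and
\[
v^0(a,\cdot)=\cS\big(u(a/d^2,\cdot)\big),\qquad q_I=\cS\Psi,\qquad r=\cS\big(\Psi^{1+\eta/2}\big).
\]
Then $v^0(a,\cdot)\to q_I$ uniformly as $a\to0^+$. Since $\Psi$ decreases on $(0,1)$, we have $q_I\ge\psi/2$ and $\frac12\psi^{1+\eta/2}\le r\le2\psi^{1+\eta/2}$. By \eqref{err} and the choice of $p$,
\begin{equation}\label{err2}
|\cP v^0|\le C\,r\,e^{-|a|^{-\alpha}}\qquad\text{for }a\in\Gamma,\ |a|\le2A .
\end{equation}
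The third derivative of $\Psi^{1+\eta/2}$ is $O(\Psi^{1+\eta/4})$, and it is negative for $s<1$ close to $1$. By Lemma \ref{trans}, it follows that $|Lr|\le C\psi^{1+\eta/4}$ and that $Lr\ge0$ near the ends of $I$. Hence $Lr\ge-(\lambda-1)r$ on $I$ for some $\lambda>0$.

Let $B(a)=\exp(\lambda a-a^{-\alpha})$. For real $a>0$ we have $\cP(-Br)=B'r+BLr\ge Br$. By \eqref{err2}, for large $N$ the function $v_I=v^0-NBr$ satisfies $\cP v_I>0$ on $(0,A]\times I$. Also $v_I(0,\cdot)=q_I$.

The quotient $\beta_I=\cP v_I/q_I$ is holomorphic in $a\in\Gamma$, and
\[
|\beta_I|\le C\psi^{\eta/4}e^{-|a|^{-\alpha}/2}\qquad\text{for }a\in\Gamma,\ |a|\le2A .
\]
Cauchy's estimates on discs of radius $a/20$ give
\[
|\partial_a^n\beta_I|\le C\psi^{\eta/4}\,n!\,(20/a)^ne^{-a^{-\alpha}/4}\le C^{n+1}(n!)^{1+1/\alpha}.
\]
The first bound shows that all these derivatives extend continuously by zero to $a=0$ and to $x\notin I$. Since $1+1/\alpha=\sigma$, the lemma is proved.
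\end{proof}

\paragraph{The condition at the maximal age}
For $\Lambda\ge1$ write $|g|_\Lambda=\sup_n\Lambda^{-n}(n!)^{-3/2}\|\partial_a^ng\|_\infty$. The first lemma moves a source term into a prescribed interval.

\begin{Lemma}\label{move}
Let $K\subset\cI$ be a compact interval. To each $g\in\cG^{3/2}$ with compact support in $[0,A]\times\cI$ we can associate, linearly, an admissible function $\mathcal R_Kg$ such that $\tilde g=g+\cP\mathcal R_Kg$ belongs to $\cG^{3/2}$, vanishes for $x\notin K$, and satisfies
\[
\|\tilde g\|_\infty\le C_\Lambda|K|^{-2}|g|_\Lambda .
\]
If $g=0$ for $a\notin[a_1,a_2]$, the same holds for $\mathcal R_Kg$ and $\tilde g$.
\end{Lemma}

\begin{proof}
Let $\cI=(x_-,x_+)$ and $\mathcal K_\pm h(x)=\int_{x_\pm}^x(x-x')h(x')k(x')^{-1}dx'$. On $C(\overline\cI)$ we have $\|\mathcal K_\pm^j\|\le C^j/(2j)!$. Since $(n+j)!\le2^{n+j}n!\,j!$, the series
\[
Y_\pm=\sum_{j\ge0}(-\partial_a)^j\mathcal K_\pm^{j+1}g
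\]
converge on $[0,A]\times\overline\cI$, together with their derivatives of any order in $a$ and of order at most two in $x$. There, $|\partial_x^iY_\pm|_{3\Lambda}\le C_\Lambda|g|_\Lambda$ for $i\le2$. The sums telescope to give $\cP Y_\pm=-g$, and $Y_\pm$ vanishes near $x_\pm$.

Take a smooth function $\zeta(x)$, equal to $1$ to the left of $K$ and to $0$ to the right of $K$, with $|\zeta^{(i)}|\le C|K|^{-i}$ for $i\le2$. Put $\mathcal R_Kg=\zeta Y_-+(1-\zeta)Y_+$. Then $\tilde g=-k\zeta''(Y_--Y_+)-2k\zeta'(Y_--Y_+)_x$, and all assertions follow.
\end{proof}

Fix functions $\chi_0,\chi_1,\chi_2:\mathbb R\to[0,1]$ of Gevrey class $3/2$ such that
\begin{itemize}
\item $\chi_0=1$ on $[A/2,3A/4]$, and $\chi_0=0$ outside $[3A/8,7A/8]$;
\item $\chi_1=1$ for $a\le A/2$, and $\chi_1=0$ for $a\ge5A/8$;
\item $\chi_2=1$ for $a\le A/8$, and $\chi_2=0$ for $a\ge A/4$.
\end{itemize}
Fix also an even function $\phi_0\in C^2(\mathbb R)$, positive on $(-4,4)$ and zero elsewhere, with $\phi_0''\le0$ on $[0,1]$, $\phi_0''=0$ on $[1,2]$ and $\phi_0''>0$ on $(2,4)$. For $x_*\in\cI$ and small $\ve>0$, let $\phi(x)=\phi_0((x-x_*)/\ve)$. Split $L\phi=f_+-f_-$ into its positive and negative parts. Their supports are disjoint: that of $f_-$ lies between the two components of that of $f_+$. Finally let $K_\ve=[x_*+\frac52\ve,x_*+3\ve]$.

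\begin{Lemma}\label{triple}
There are an admissible $Y\in\cG^{3/2}$ with $Y(A,\cdot)=0$, and $F_+\in\cG^{3/2}$ with $0\le F_+\le f_+$, such that $\cP Y=\chi_0f_--F_+$. For small $\ve$, with $\nu,C,\Lambda$ independent of $\ve$,
\[
F_+\ge\nu\ve^{-2}\quad\text{on }[A/2,5A/8]\times K_\ve,\qquad|\chi_2'Y|_\Lambda\le Ce^{-\nu/\ve^2}.
\]
\end{Lemma}

\begin{proof}
Let $O=\{\phi>0\}$. Let $\cH=-L+f_+/\phi$ be the self-adjoint operator in $L^2(O,dx/k)$ defined by the form $\int_O(h_x^2+f_+h^2/(k\phi))dx$, on those $h\in H^1_0(O)$ for which it is finite. Its semigroup preserves positivity, $\cH\ge\nu\ve^{-2}$, and $\cH\phi=f_-$. Consequently
\[
e^{-s\cH}f_-\ge0,\qquad\int_0^\infty e^{-s\cH}f_-\,ds=\phi,\qquad\int_{A/8}^\infty e^{-s\cH}f_-\,ds=e^{-A\cH/8}\phi\le Ce^{-\nu/\ve^2}.
\]
The last bound follows from $\|h\|_\infty\le\|\cH^{1/2}h\|$ and the spectral theorem. Define
\[
Y(a,\cdot)=\int_0^\infty\chi_0(a+s)e^{-s\cH}f_-\,ds,\qquad F_+=f_+Y/\phi
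\]
on $O$, and extend both by zero. The integral and its $a$-derivatives converge in $H^1_0(O)$. We have $-Y_a+\cH Y=\chi_0f_-$, which is the stated equation in $O$. Moreover
\[
0\le Y\le\phi,\qquad|\partial_a^nY|\le\|\chi_0^{(n)}\|_\infty\,\phi .
\]
Thus $Y,F_+\in\cG^{3/2}$. The equation shows that $Y_{xx}$ is continuous in $O$ and tends to zero at $\partial O$. Since $|Y|\le\phi$, so does $Y_x$. Hence $Y$ is admissible.

For $a\le A/4$ only the values $s\ge A/8$ contribute, so $|\partial_a^nY|\le Ce^{-\nu/\ve^2}\|\chi_0^{(n)}\|_\infty$. This gives the bound on $\chi_2'Y$. For $a\in[A/2,5A/8]$ we have $\chi_0(a+s)=1$ when $s\le A/8$, so $Y\ge\phi-Ce^{-\nu/\ve^2}$. On $K_\ve$ we have $\phi\ge\nu$ and $f_+\ge\nu\ve^{-2}$. This gives the lower bound on $F_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Fix a short open interval $I\Subset\cI$, a compact interval $K\subset I$ and a point $x_*\in\cI\setminus\overline I$. For small $\ve$, choose short open intervals $I_1,I_2,I_3\Subset\cI$, disjoint from each other and from $I$, with $\operatorname{supp}f_-\subset I_2$ and $\operatorname{supp}f_+\subset I_1\cup I_3$. Let $w=v_{I_1}-v_{I_2}+v_{I_3}$. For $N,\delta>0$ put
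\[
g_1=-\chi_1'v_I,\qquad g_2=-\chi_2'(NY+\delta w).
\]
Both belong to $\cG^{3/2}$, by Lemmas \ref{block} and \ref{triple}. Define
\[
v=\chi_1v_I+\delta\chi_2w-N(1-\chi_2)Y+\mathcal R_{K_\ve}g_1+\mathcal R_Kg_2 .
\]
Then $v$ is admissible and $v(A,\cdot)=0$. Its trace
\[
q:=v(0,\cdot)=q_I+\delta(q_{I_1}-q_{I_2}+q_{I_3})
\]
is positive on $I\cup I_1\cup I_3$, negative on $I_2$, and zero elsewhere. A direct computation gives
\begin{gather*}
\cP v=\big(\chi_1\beta_I+\chi_2(\beta_{I_1}+\beta_{I_2}+\beta_{I_3})\big)q+G,\\
G=N(1-\chi_2)(F_+-\chi_0f_-)+\tilde g_1+\tilde g_2 .
\end{gather*}
The function $G$ belongs to $\cG^{3/2}$ and has compact support in $[A/8,A]\times\{q\ne0\}$. Therefore \eqref{stat} holds with
\[
\beta=\chi_1\beta_I+\chi_2(\beta_{I_1}+\beta_{I_2}+\beta_{I_3})+G/q,
\]
where $G/q$ is set to zero when $q=0$. We have $\beta\in\cG^\sigma$ and $|\beta|\le Ce^{-a^{-\alpha}/2}$.

It remains to make $\beta$ nonnegative. All its terms are nonnegative, except possibly $\tilde g_1/q$ and $\tilde g_2/q$.

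The function $\tilde g_1$ is supported in $[A/2,5A/8]\times K_\ve$, where $q>0$ and $\chi_2=0$. Since $g_1$ is independent of $\ve$, $N$ and $\delta$, Lemma \ref{move} gives $|\tilde g_1|\le C\ve^{-2}$. By Lemma \ref{triple} we can fix $N$, independently of $\ve$, so that $NF_++\tilde g_1\ge0$ on this set.

The function $\tilde g_2$ is supported in $[A/8,A/4]\times K$. There $q=q_I>0$, and $\chi_1\beta_Iq_I$ has a positive lower bound independent of $\ve$ and $\delta$. Lemmas \ref{move} and \ref{triple} give $|\tilde g_2|\le CNe^{-\nu/\ve^2}+C(\ve)\delta$. Choosing first $\ve$ and then $\delta$ small, we obtain $\chi_1\beta_Iq_I+\tilde g_2\ge0$. Thus $\beta\ge0$.
\end{proof}

\begin{Remark}
By Theorems \ref{main} and \ref{counter}, if $\omega$ satisfies Hypothesis \ref{Ho} and is not dense, and $T>A-a_*$, then \eqref{sys} is null controllable for all nonnegative $\beta,\mu\in\cG^\sigma$ if and only if $\sigma\le2$. The case $k\equiv1$ is included, so the theorem of \cite{HT} does not extend to general fertilities depending on $x$. We have not determined whether the regularity of $\mu$ in (B) is necessary, nor what happens in classes lying between $\cG^2$ and $\bigcap_{\sigma>2}\cG^\sigma$.
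\end{Remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{trans}]
Let $b_0$ be a bound for $|b|$ on $\cI$, and assume $db_0\le1/4$. We work with even functions $h$ supported in $[-d,d]$; the statement follows by rescaling $s$.

Suppose first that $b$ is smooth, and put $m(z)=\exp(-\frac12\int_0^zb)$. Consider the Goursat problem
\[
E_{ss}=E_{zz}+bE_z\quad\text{for }|z|\le s\le d,\qquad E(|z|,z)=m(z).
\]
In the variables $\xi=(s+z)/2$ and $\eta=(s-z)/2$ it is equivalent to $E(0,0)=1$ and
\[
E_\xi=m'(\xi)+\frac12\int_0^\eta b\,(E_\xi-E_\eta)\,d\eta',\qquad E_\eta=-m'(-\eta)+\frac12\int_0^\xi b\,(E_\xi-E_\eta)\,d\xi' .
\]
The classical successive approximations give a smooth solution. The integral equations imply $|E_\xi|,|E_\eta|\le2\|m'\|_\infty\le2b_0$. Hence $|E-1|\le2b_0d\le1/2$.

Let $g=-h'$, which is odd, and $f(z)=\int_{|z|}^dE(s,z)g(s)\,ds$. Then
\[
f'(z)=-m(z)g(z)+\int_{|z|}^dE_z(s,z)g(s)\,ds .
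\]
So $f\in C^1[-d,d]$, and $f=f'=0$ at $\pm d$. For $z\ne0$, differentiate again, replace $E_{zz}+bE_z$ by $E_{ss}$, and integrate by parts twice in $s$. Since $m'=E_z+\operatorname{sgn}(z)E_s$ on $s=|z|$, the result is
\[
f''+bf'=-(2m'+bm)g(z)+\int_{|z|}^dEg''\,ds=\int_{|z|}^dEg''\,ds .
\]
This is the intertwining relation.

For general $b$, take smooth functions $b_n\to b$ a.e., with $|b_n|\le b_0$. The kernels $E_n$ are uniformly Lipschitz, so a subsequence converges uniformly to a Lipschitz function $E$. By the last two displays, the functions $f_n$ are bounded in $W^{2,\infty}$. They therefore converge in $C^1$, and the relation passes to the limit. In the variable $x$, the extension of $f$ by zero belongs to $W^{2,\infty}$, and $kf_{xx}$ equals the continuous function $\one_I\int_{|z|}^dEg''ds$. Hence $f\in C^2[0,1]$. One integration by parts in $s$ gives $\|f\|_\infty\le C\|h\|_\infty$.
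\end{proof}

\end{document}
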